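\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{con}{Br\"uck's Conjecture}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Growth of solutions and Br\"uck's conjecture]{Growth of All Entire Solutions of $f^{(k)}-e^{\varphi}f=1$ and Br\"uck's Conjecture for Small Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any nonconstant entire function $\varphi$ and any $k\ge1$, we show that every solution of
$$f^{(k)}-e^\varphi f=1$$
satisfies $\log T(r,f)\sim\frac1k\log M(r,e^\varphi)$ outside a set of finite logarithmic measure. We then consider Br\"uck's conjecture for the $k$-th derivative and a shared small function $a$. It is true if $a$ has hyper-order less than $1/2$, and it fails for hyper-order $1/2$.
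\end{abstract}
\maketitle

\section{Introduction and main results}

Our notation from Nevanlinna theory follows \cite{Hayman,Laine}. We write $\rho(f)$ for the order of $f$ and $\rho_2(f)$ for its hyper-order. A meromorphic function $a$ is \emph{small} with respect to $f$ if $T(r,a)=o(T(r,f))$ outside a set of finite logarithmic measure. The starting point is a conjecture from 1996.

\begin{con}[\cite{Bruck}]
Suppose that a nonconstant entire function $f$ shares a finite value $a$ CM with $f'$, and that $\rho_2(f)$ is neither a positive integer nor infinite. Then $f'-a=c(f-a)$ with a constant $c\ne0$.
\end{con}

Br\"uck settled the case $a=0$, Gundersen and Yang \cite{GY} the case of finite order, Chen and Shon \cite{ChenShon} the case $\rho_2(f)<1/2$, and Cao \cite{Cao} the case $\rho_2(f)=1/2$.

If $f$ shares $a\neq0$ CM with $f^{(k)}$, then $(f-a)/a$ solves an equation
\begin{equation}\label{eq1}
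f^{(k)}-e^\varphi f=1
\end{equation}
with $\varphi$ entire. So one needs the growth of \emph{all} solutions of \eqref{eq1}. Recall that $\rho(e^\varphi)=\deg\varphi$ if $\varphi$ is a polynomial, and $\rho(e^\varphi)=\infty$ otherwise. Yang \cite{Yang} obtained the following.

\begin{tha}
For nonconstant entire $\varphi$ and $k\ge1$, all solutions of \eqref{eq1}, except possibly one, have hyper-order $\rho(e^\varphi)$.
\end{tha}

The exception has been excluded when $\varphi$ is a polynomial \cite{LiGao,QiYang,YZhang} and when $\rho(\varphi)\le1/2$ \cite{Cao}; the preprint \cite{GZhang} treats $\rho(\varphi)<1$. For $k=1$, Zhao, Zhang, Yang and Liao \cite{ZZYL} recently proved the next theorem and deduced Br\"uck's conjecture from it.

\begin{thb}
If $k=1$ and $\varphi$ is transcendental of finite order, then $\rho_2(f)=\infty$ for all entire solutions $f$ of \eqref{eq1}.
\end{thb}

We remove the restrictions on $k$ and $\varphi$ and replace the hyper-order by an asymptotic formula. In particular, the exception in Theorem A never occurs.

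\begin{theorem}\label{t1}
Let $\varphi$ be a nonconstant entire function and let $k\ge1$. Every entire solution $f$ of \eqref{eq1} satisfies
\begin{equation}\label{asy}
\log T(r,f)\sim\log\log M(r,f)\sim\frac1k\log M(r,e^\varphi)
\end{equation}
as $r\to\infty$ outside a set of finite logarithmic measure. Hence $\rho_2(f)=\rho(e^\varphi)$.
\end{theorem}

This is the case $L(f)=f^{(k)}$, $a=0$, $b=1$ of a more general result. Throughout, $A=e^\varphi$ and $B(r)=\log M(r,A)$.

\begin{theorem}\label{t2}
Let $\varphi$ be a nonconstant entire function and $L(f)=f^{(k)}+\sum_{j<k}P_jf^{(j)}$, where $k\ge1$ and the $P_j$ are entire functions with
\begin{equation}\label{coef}
M(r,P_j)^{1/(k-j)}=o\big(T(r,A)/r\big).
\end{equation}
Let $a,b$ be meromorphic functions with $L(a)\not\equiv b$, and let $f$ be an entire solution of
\begin{equation}\label{eq2}
L(f)-b=e^\varphi(f-a).
\end{equation}
There is a set $E$ of finite logarithmic measure such that the following statements hold along every sequence $r\to\infty$ outside $E$.
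\begin{enumerate}
\item[(i)] If $T(r,a)+T(r,b)=o(T(r,A))$, then $\log T(r,f)\ge\big(\frac\pi k-o(1)\big)T(r,A)$.
\item[(ii)] If $T(r,a)+T(r,b)=O(B(r)/\log B(r))$, then \eqref{asy} holds.
\end{enumerate}
\end{theorem}

Remark \ref{sharp} shows that the constant $\pi/k$ is best possible, that $o$ cannot be replaced by $O$ in \eqref{coef} or in the hypothesis of (i), and that an exceptional set is needed in Theorem \ref{t1}.

Br\"uck's conjecture has also been studied with a small function in place of the shared value, under various growth restrictions; see for instance \cite{ChangZhu,ML,Wang,ZhangChen}. Here $a$ is small with respect to $f$, but not necessarily with respect to $e^\varphi$. The next two theorems give the exact bound on $\rho_2(a)$ under which the conjecture holds.

\begin{theorem}\label{t3}
Let $f$ be a nonconstant entire function, let $k\ge1$, and let $a$ be a meromorphic function, small with respect to $f$, with $\rho_2(a)<1/2$. Suppose that $f$ and $f^{(k)}$ share $a$ CM, so that $f^{(k)}-a=e^\varphi(f-a)$ with $\varphi$ entire. Then either $\varphi$ is constant or $\rho_2(f)=\rho(e^\varphi)$. In particular, if $\rho_2(f)$ is neither a positive integer nor infinite, then $f^{(k)}-a=c(f-a)$ with a constant $c\neq0$.
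\end{theorem}

\begin{theorem}\label{t4}
Let $k\ge1$, and let $\mu\ge1/2$ be a real number which is not an integer. There are entire functions $f$ and $a$ with
$$\rho_2(f)=\mu,\qquad\rho_2(a)=1/2,\qquad T(r,a)=o(T(r,f)),$$
such that $f$ and $f^{(k)}$ share $a$ CM and $(f^{(k)}-a)/(f-a)$ is not constant.
\end{theorem}

Since $\rho_2(a)\le\rho_2(f)$ for small $a$, the conjecture for arbitrary small functions is true when $\rho_2(f)<1/2$, and false for every non-integer value $\rho_2(f)\ge1/2$.

Theorems \ref{t2} and \ref{t3} rest on the following local result.

\begin{theorem}\label{t5}
Let $\psi$ be univalent in a domain $\Omega$, let $\zeta_0\in\Omega$ with $\re\psi(\zeta_0)=0$, and let $0<s'<s$. Suppose that $\psi(\Omega)$ contains the segment $[\psi(\zeta_0),\psi(\zeta_0)+s]$. Let $H_n\to+\infty$, and let $F_n,\beta_n,\psi_n,P_{n,j}$ be holomorphic in $\Omega$ with
$$F_n^{(k)}+\sum_{j<k}P_{n,j}F_n^{(j)}=e^{\Phi_n}F_n+\beta_n,\qquad\Phi_n=c_n+H_n\psi_n,$$
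where the $c_n$ are constants and $\re c_n\ge0$. Assume that, locally uniformly in $\Omega$,
$$\psi_n\to\psi,\qquad P_{n,j}=o(H_n^{k-j}),\qquad|\beta_n|\le e^{o(H_n)}\big(1+|e^{\Phi_n}|\big),$$
and that $\log^+|F_n|\le\exp(s'H_n/k)$ in $\Omega$ for large $n$. Then $\log^+|F_n|=o(H_n)$ uniformly in a neighborhood of $\zeta_0$.
\end{theorem}

Two ideas are taken from \cite{ZZYL}: rescaling at a point where $\re\varphi$ changes sign, and using subharmonicity to exploit the smallness of the solution where $|e^\varphi|$ is large. The estimate there gives a square root of the natural scale. Theorem \ref{t5} avoids this loss by following a dominant mode of the equation, a classical device in asymptotic integration (see \cite[Chapter X]{Hartman}). Lemma \ref{WV} adapts to integral means the approach to Wiman--Valiron theory of Macintyre \cite{Mac} and of Bergweiler, Rippon and Stallard \cite{BRS}. Lemma \ref{convex} is in the spirit of Hayman and Miles \cite{HM}, and the $\cos\pi\rho$ theorem was used in this problem by Chen and Shon \cite{ChenShon}. Our examples use Cauchy integrals as in the classical construction in \cite[\S4.1]{Hayman}.

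\section{Preliminary lemmas}

We write $D(z,r)$ for an open disc. We often use Cauchy's estimates, the mean value inequality for subharmonic functions, and, for entire $h$ and $r<R$,
\begin{equation}\label{MT}
T(r,h)\le\log^+M(r,h)\le\frac{R+r}{R-r}\,T(R,h).
\end{equation}
The first two lemmas concern a solution of an equation with holomorphic coefficients,
\begin{equation}\label{ode}
F^{(k)}+\sum_{j<k}P_jF^{(j)}=e^\Phi F+\beta .
\end{equation}

\begin{lemma}\label{gron}
Let $\sigma,m\ge1$, and suppose that $|P_j|\le\sigma^{k-j}$ and $|\beta|\le m$ on a path $\gamma$. Put $Z=\max\{m,|F|,|F'|/\sigma,\dots,|F^{(k-1)}|/\sigma^{k-1}\}$. Then $\log Z$ changes along $\gamma$ by at most
$$\int_\gamma\big((k+1)\sigma+\sigma^{1-k}|e^\Phi|\big)\,|dz|.$$
\end{lemma}

\begin{proof}
By \eqref{ode}, the derivative of each $F^{(j)}/\sigma^j$, $j<k$, has modulus at most $Z$ times the integrand.
\end{proof}

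Put $\omega=e^{2\pi i/k}$, $q=e^{\Phi/k}$, and
\begin{equation}\label{ydef}
y_l=\sum_{j=0}^{k-1}\omega^{-lj}q^{-j}F^{(j)}\quad(0\le l<k),\qquad\|y\|=\max_l|y_l|.
\end{equation}

\begin{lemma}\label{diag}
We have $|q^{-j}F^{(j)}|\le\|y\|$ for $j<k$, and
$$\Big|\frac{y_l'}q-\omega^ly_l\Big|\le k\Big(\Big|\frac{\Phi'}q\Big|+\max_j|P_jq^{j-k}|\Big)\|y\|+|\beta q^{-k}|.$$
\end{lemma}

\begin{proof}
Let $Y_j=q^{-j}F^{(j)}$. For $j<k$ we have $Y_j=\frac1k\sum_l\omega^{lj}y_l$ and $Y_j'/q=Y_{j+1}-\frac jk(\Phi'/q)Y_j$. Also $Y_k=Y_0+\beta q^{-k}-\sum_{j<k}P_jq^{j-k}Y_j$. Multiply the formula for $Y_j'/q$ by $\omega^{-lj}$ and sum over $j$.
\end{proof}

\begin{lemma}\label{cone}
Put $\alpha=\pi/(4k)$ and $d=-\log\sin\alpha$. There is $\varepsilon_k>0$ with the following property. Let $y_0,\dots,y_{k-1}$ be holomorphic functions of $\xi$, let $V=e^\xi$ and $m\ge0$, and consider the inequalities
\begin{equation}\label{model}
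\Big|\frac{dy_l}{dV}-\omega^ly_l\Big|\le\varepsilon_k\max\{\|y\|,m\}\qquad(0\le l<k).
\end{equation}
\begin{enumerate}
\item[(a)] Let \eqref{model} hold along a segment $V=V_0+\lambda t$, $0\le t\le t_1$, where $|\lambda|=1$ and $|\arg(\lambda\omega^j)|\le\alpha$. If $|y_j|=\|y\|>m$ at $t=0$, then $\frac d{dt}\log\|y\|\ge\frac12$ on the whole segment.
\item[(b)] Let \eqref{model} hold in the rectangle $\re\xi_0-d\le\re\xi\le x_1$, $|\im(\xi-\xi_0)|\le\pi$, where $x_1\ge\re\xi_0+1$. If $\|y(\xi_0)\|>m$, then $\|y\|\ge\|y(\xi_0)\|\exp(e^{x_1}/4)$ at some point of the right side of the rectangle.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\varepsilon_k$ so that $\cos\alpha-\varepsilon_k\ge1/2$ and, if $k\ge2$, $\cos7\alpha+\varepsilon_k<\cos\alpha-\varepsilon_k$.

(a) We have $\re(\lambda\omega^j)\ge\cos\alpha$, and $\re(\lambda\omega^l)\le\cos7\alpha$ for $l\ne j$. Consider a value of $t$ at which $|y_j|=\|y\|>m$. There $\frac d{dt}\log|y_j|\ge\cos\alpha-\varepsilon_k$, while $\frac d{dt}\log|y_l|\le\cos7\alpha+\varepsilon_k$ for every $l\ne j$ with $|y_l|=|y_j|$. Hence the relation $|y_j|=\|y\|>m$ persists as $t$ increases, and (a) follows.

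(b) Choose $j$ with $|y_j(\xi_0)|=\|y(\xi_0)\|$, and put $V_0=e^{\xi_0}$. At least one of the two directions $\lambda=\omega^{-j}e^{\pm i\alpha}$ makes an angle $\ge\alpha$ with $-V_0$. On the corresponding ray from $V_0$ we have $|V|\ge|V_0|\sin\alpha$, and $\arg V$ changes by less than $\pi$. So the ray lifts to the rectangle until it reaches $|V|=e^{x_1}$. This takes a length at least $e^{x_1}-|V_0|\ge e^{x_1}/2$. Now apply (a).
\end{proof}

For $p\in\{1,\infty\}$, let $\|\cdot\|_p$ be the $L^p$ norm with respect to $d\theta/2\pi$, and put $M_p(r)=\|\varphi(re^{i\theta})\|_p$.

\begin{lemma}\label{WV}
Let $\varphi$ be transcendental entire and $p\in\{1,\infty\}$. For $r$ outside a set of finite logarithmic measure there is $\nu=\nu(r)$, with $\nu\to\infty$ and $\nu\le(\log M_p(r))^{9/8}$, such that
$$\Big\|\max_{|u|\le\delta}\big|e^{-\nu u}\varphi(re^{i\theta+u})-\varphi(re^{i\theta})\big|\Big\|_p\le2e^7\delta\nu^{2/3}M_p(r)\qquad\text{for }0<\delta\le\tfrac12\nu^{-2/3}.$$
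\end{lemma}

\begin{proof}
By the theorems of Hardy and Hadamard, $G(x)=\log M_p(e^x)$ is convex. Its right derivative $\nu$ tends to $\infty$, because $\varphi$ is transcendental. Since $\int^\infty G'G^{-9/8}dx<\infty$, we have $\nu\le G^{9/8}$ outside a set of finite measure.

From each interval $\{x:j^3\le\nu<(j+1)^3\}$, $j\ge1$, remove the points within $j^{-2}$ of its ends. The removed set has finite measure. For the remaining large $x=\log r$ we have $G(x+t)\le G(x)+\nu t+7$ whenever $|t|\le\delta_0:=\nu^{-2/3}$. Thus $g_\theta(u)=e^{-\nu u}\varphi(re^{i\theta+u})$ satisfies $\|g_\theta(u)\|_p\le e^7M_p(r)$ for each $u$ with $|u|=\delta_0$. By Cauchy's formula,
$$\max_{|u|\le\delta}|g_\theta(u)-g_\theta(0)|\le\frac{2\delta}{\delta_0}\cdot\frac1{2\pi}\int_0^{2\pi}|g_\theta(\delta_0e^{it})|\,dt.$$
Minkowski's inequality completes the proof.
\end{proof}

\begin{lemma}\label{convex}
Let $\tau$ be positive and convex on $[x_0,\infty)$, with positive right derivative $\tau'$, and put $\ell=\tau/\tau'$. Let $T\ge0$ be nondecreasing, with $T(x)=o(\tau(x))$ outside a set $E$ of finite measure. If $0<\varepsilon<1$, then $T(x+\varepsilon\ell(x))=o(\tau(x))$ outside a set of upper density at most $24\varepsilon$.
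\end{lemma}

\begin{proof}
The zero $\chi(x)=x-\ell(x)$ of the tangent line is nondecreasing, and $\chi(x)\le x$. Put $I_x=[x,x+2\varepsilon\ell(x)]$. For $x\le X$ these intervals lie in $[x_0,3X+O(1)]$, where the measure $d\chi$ has mass at most $3X+O(1)$.

Call $x$ bad if $\ell(y)<\ell(x)/2$ for some $y\in I_x$, or if $|I_x\cap E|\ge|I_x|/2$. In the first case $d\chi(I_x)\ge|I_x|/(4\varepsilon)$. By the weak type maximal inequality, the bad $x\le X$ have measure at most $24\varepsilon X+O(1)$. If $x$ is not bad, then $\tau\le e^{4\varepsilon}\tau(x)$ on $I_x$, and the right half of $I_x$ contains a point $y\notin E$. So $T(x+\varepsilon\ell(x))\le T(y)=o(\tau(x))$.
\end{proof}

\begin{lemma}[Barry \cite{Barry}]\label{barry}
If $h$ is transcendental entire and $\rho(h)<\gamma<1/2$, then $\min_{|z|=r}\log|h(z)|>\cos(\pi\gamma)\log M(r,h)$ on a set of lower logarithmic density at least $1-\rho(h)/\gamma$.
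\end{lemma}

\begin{lemma}[Beurling {\cite[p.~96]{Beurling}}; see also {\cite[Theorem III.67]{Tsuji}}]\label{beur}
There is an absolute constant $c_0>0$ with the following property. Let $h$ be entire, $0<r_1<r_2$ and $0<m<M(r_1,h)$. Let $I$ be the set of $t\in(r_1,r_2)$ with $\min_{|z|=t}|h(z)|\le m$. Then
$$\log\frac{M(r_2,h)}m\ge c_0\exp\Big(\frac12\int_I\frac{dt}t\Big)\log\frac{M(r_1,h)}m.$$
\end{lemma}

\section{Proof of Theorem \ref{t5}}

We take $n$ large and omit it from the notation. Choose $\eta\in(0,s/2)$ so that
$$Q=\{w:-2\eta\le\re w\le s,\ |\im(w-\psi(\zeta_0))|\le2\eta\}\subset\psi(\Omega),$$
and let $Q_0$ be the closed square with center $\psi(\zeta_0)$ and side $2\eta$. Replace $\Omega$ by the preimage of an open rectangle slightly larger than $Q$. Then the hypotheses hold uniformly, and
$$|\Phi'|\asymp H,\qquad\Phi''=O(H),\qquad\log\Phi'=O(\log H).$$
With $q=e^{\Phi/k}$, define
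$$\xi=\frac\Phi k-\log\frac{\Phi'}k,\qquad V=e^\xi=\frac{kq}{\Phi'},\qquad w=\frac{k\xi-c}H.$$
Then $w\to\psi$ uniformly. By Rouch\'e's theorem, $w$ has a holomorphic inverse in a fixed neighborhood of $Q$, and this inverse converges to $\psi^{-1}$. We may therefore use $w$, or $\xi$, as a coordinate on $Q$.

We have $dV/d\zeta=q(1-k\Phi''/\Phi'^2)=q(1+O(1/H))$ and $|\Phi'/q|=k/|V|$. Where $\re\xi\ge0$ we have $|q|\ge|\Phi'|/k\ge1$, so that $P_jq^{j-k}=o(1)$ and $|\beta q^{-k}|\le e^{o(H)}$. By Lemma \ref{diag} there are a constant $x_0\ge d$, depending only on $k$, and a number $m=e^{o(H)}\ge1$, such that the functions \eqref{ydef} satisfy \eqref{model} on the part of $Q$ where $\re\xi\ge x_0-d$.

\smallskip\noindent\emph{Case 1: points $\xi_0$ of $Q_0$ with $\re\xi_0\ge x_0$.}
Suppose that $\|y(\xi_0)\|>m$, and put $x_1=(\re c+sH)/k\ge sH/k$. The rectangle of Lemma \ref{cone}(b) lies in $Q$, and so it contains a point at which $\log\|y\|\ge\frac14e^{sH/k}$. At this point $|q|\ge1$, and Cauchy's estimates give
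$$\log\|y\|\le\log\sum_{j<k}|F^{(j)}|\le e^{s'H/k}+O(1).$$
This is impossible, since $s'<s$. Hence
\begin{equation}\label{right}
|F^{(j)}|\le m|q|^j\qquad(0\le j<k)
\end{equation}
at all these points. In particular $|F|\le m$.

\smallskip\noindent\emph{Case 2: points of $Q_0$ with $\re\xi<x_0$.}
Join the point by a horizontal segment in the $\xi$-plane to the line $\re\xi=x_0$. The segment stays in $Q_0$, because $\re\xi\ge\eta H/k$ on the right side of $Q_0$. The corresponding path $\gamma$ in the $\zeta$-plane has length $O(1)$. On $\gamma$ we have $|q|=O(He^{\re\xi})$ and $|d\zeta|=O(1/H)|d\xi|$. Thus
$$|\beta|\le e^{o(H)}\ \text{ on }\gamma,\qquad\int_\gamma|e^\Phi|\,|d\zeta|=O(H^{k-1}).$$
At the right end of $\gamma$, \eqref{right} gives $|F^{(j)}|\le e^{o(H)}$. Choose $\sigma=o(H)$ with $\sigma\ge H^{1-1/(2k)}$ and $|P_j|\le\sigma^{k-j}$. By Lemma \ref{gron},
$$\log^+|F|\le o(H)+O(\sigma)+O\big((H/\sigma)^{k-1}\big)=o(H)\quad\text{on }\gamma.$$

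Both estimates are uniform, and the preimage of $Q_0$ contains a fixed neighborhood of $\zeta_0$. This proves the theorem.\qed

\section{Proof of Theorems \ref{t1} and \ref{t2}}

It suffices to prove Theorem \ref{t2}. Put
$$h=b-L(a)\not\equiv0,\qquad S(r)=T(r,a)+T(r,b)+\log T(r,A).$$
Since $r=O(T(r,A))$, condition \eqref{coef} and the lemma on the logarithmic derivative give $T(r,h)=O(S(r))$ outside a set of finite measure. The function $\beta_0=b-aA=L(f)-Af$ is entire. By \eqref{MT} and Borel's lemma, $\log^+M(r,\beta_0)=O\big(r(1+T(r,\beta_0))^2\big)$ outside a set of finite measure. Let $E$ be the union of these two sets and, if $\varphi$ is transcendental, of the exceptional sets of Lemma \ref{WV}.

Take $p=1$ in case (i) and $p=\infty$ in case (ii). Let $\nu$ be as in Lemma \ref{WV}, or $\nu=\deg\varphi$ if $\varphi$ is a polynomial. The main task is to prove that, along the given sequence,
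\begin{equation}\label{goal}
k\log T(r,f)\ge(1-o(1))M_p(r).
\end{equation}

\smallskip\noindent\emph{Step 1: choice of a point.}
Fix $K\ge10$, and let
$$R=\{\zeta:-K\le\re\zeta\le-1/K,\ |\im\zeta|\le2\pi\}.$$
Put
$$\Delta(\theta)=\max_{|\zeta|\le2K}\big|\varphi(re^{i\theta+\zeta/\nu})-e^\zeta\varphi(re^{i\theta})\big|.$$
Then $\|\Delta\|_p=o(M_p(r))$. This is clear for polynomials, and otherwise it follows from Lemma \ref{WV} with $\delta=2K/\nu$.

Let $J(\theta)$ be the number of poles of $\zeta\mapsto a(re^{i\theta+\zeta/\nu})$ in $R$, counted with multiplicity, plus the area integral
$$\iint_R\big(\log^+|a|+\log^+|b|+\big|\log|h|\big|\big)(re^{i\theta+\zeta/\nu}).$$
The mean over $\theta$ of the integral is $O(S(r))$, by Fubini's theorem and the first main theorem. The mean number of poles is at most $(2/\nu)\,n(re^{-1/(K\nu)},a)\le2KN(r,a)$. Hence $\|J\|_1=O(S(r))$.

We claim that there is $\theta=\theta(r)$ such that
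\begin{equation}\label{point}
H:=|\varphi(re^{i\theta})|\ge(1-o(1))M_p(r),\qquad\Delta(\theta)+J(\theta)=o(H).
\end{equation}

In case (i), replacing $\theta$ by $\theta+t/\nu$ shows that
$$T(r,A)=\frac1{2\pi}\int_0^{2\pi}\big(\re\big(e^{it}\varphi(re^{i\theta})\big)\big)^+d\theta+o(M_1(r))$$
uniformly for $0\le t\le2\pi$. Averaging over $t$, we get
\begin{equation}\label{pi}
M_1(r)\sim\pi T(r,A).
\end{equation}
So $\|\Delta+J\|_1\le\varepsilon^2M_1(r)$ for some $\varepsilon=\varepsilon(r)\to0^+$. The mean of $|\varphi(re^{i\theta})|-(\Delta+J)/\varepsilon$ is at least $(1-\varepsilon)M_1(r)$. Any $\theta$ at which this function is at least its mean satisfies \eqref{point}.

In case (ii), write $M=M_\infty(r)$. Since $B(r)\le M$, we have $S(r)=O(M/\log M)$. Put $\delta=(\log M)^{-7/8}$. Then $\delta\nu^{2/3}\to0$, so $|\varphi|\sim M$ on the arc of angular length $2\delta$ centered at a point of maximum modulus. This follows from Lemma \ref{WV}, and is clear for polynomials. The arc contains a point with $J(\theta)=O(S(r)/\delta)=o(M)$. This proves the claim.

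In both cases $T(r,A)=O(H)$ and $\log r+\log\nu=o(H)$.

\smallskip\noindent\emph{Step 2: rescaling.}
Suppose that \eqref{goal} fails. Then $k\log T(r,f)\le s_0M_p(r)$ along a subsequence, for some $s_0\in(0,1)$. Choose $s_0<s'<s<1$, then $t>0$ with $s^2+t^2<1$, and then $K\ge10$ with $e^{-K}<t$ and $s^2+t^2<e^{-2/K}$. Take $\theta$ as in \eqref{point}, and write $\varphi(re^{i\theta})=He^{i\vartheta}$ with $|\vartheta|\le\pi$. Put
$$z=re^{i\theta+(\zeta-i\vartheta)/\nu},\qquad\zeta\in\Omega=\{-K<\re\zeta<-1/K,\ 0<\im\zeta<\pi\},$$
and define functions of $\zeta$ by
$$F=f(z),\quad\tilde a=a(z),\quad\tilde b=(z/\nu)^kb(z),\quad\tilde h=(z/\nu)^kh(z),\quad\Phi=\varphi(z)+k\log(z/\nu).$$
We have $(z/\nu)^jf^{(j)}(z)=\prod_{l=0}^{j-1}\big(\frac d{d\zeta}-\frac l\nu\big)F$. So multiplication of \eqref{eq2} by $(z/\nu)^k$ gives
\begin{equation}\label{resc}
\tilde L(F)-\tilde b=e^\Phi(F-\tilde a),\qquad(\tilde L-e^\Phi)(F-\tilde a)=\tilde h.
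\end{equation}
Here $\tilde L$ is a monic operator of order $k$, and by \eqref{coef} its coefficient of $F^{(j)}$, $j<k$, is $o(H^{k-j})$. By \eqref{point}, $\Phi/H\to e^\zeta$ uniformly, $\tilde a$ has $o(H)$ poles in $\Omega$, and
\begin{equation}\label{L1}
\iint_\Omega\big(\log^+|\tilde a|+\log^+|\tilde b|+\big|\log|\tilde h|\big|\big)=o(H).
\end{equation}

The function $\beta=\tilde b-\tilde ae^\Phi=\tilde L(F)-e^\Phi F$ is holomorphic, and
$$\log|\beta|\le(\re\Phi)^++\log^+|\tilde a|+\log^+|\tilde b|+\log2.$$
The mean value inequality on discs of a small fixed radius $\eta$ gives $\log|\beta|\le(\re\Phi)^++O(\eta H)+o(H)$. As $\eta$ is arbitrary, $|\beta|\le e^{o(H)}(1+|e^\Phi|)$ locally uniformly. Finally, \eqref{MT} gives
$$\log^+|F|=O(\nu T(r,f))\le\exp(s'H/k).$$
Thus Theorem \ref{t5} applies with $\psi=e^\zeta$, $c_n=0$ and $\zeta_0=\log t+i\pi/2$. Together with Cauchy's estimates, it shows that $\log^+|F|+\log^+|\tilde L(F)|=o(H)$ on a fixed disc $D=D(\zeta_0,4\eta)\subset\Omega$, where $\eta<1/8$.

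\smallskip\noindent\emph{Step 3: the contradiction.}
Let $\Pi$ be the monic polynomial whose zeros are the poles of $\tilde a$ in $D$, with multiplicities. Then $|\Pi|\le1$ in $D$ and $\iint_D\big|\log|\Pi|\big|=o(H)$. The function
$$G=\Pi\,(F-\tilde a)=\Pi\,e^{-\Phi}\big(\tilde L(F)-\tilde b\big)$$
is holomorphic in $D$. Its two expressions and \eqref{L1} show that
$$\log|G|\le-H(\re e^\zeta)^++u,\qquad\text{where }u\ge0\text{ and }\iint_Du=o(H).$$
If $|\zeta-\zeta_0|<\eta$, then $D(\zeta_0,\eta)\subset D(\zeta,2\eta)\subset D$. The integral of $(\re e^\zeta)^+$ over $D(\zeta_0,\eta)$ is positive. So the mean value inequality gives $\log|G|\le-cH$ in $D(\zeta_0,\eta)$, with a constant $c>0$.

By \eqref{resc}, $\Pi^{k+1}\tilde h=\Pi^{k+1}(\tilde L-e^\Phi)(G/\Pi)$. This is a sum of a bounded number of products. Each consists of one factor $G^{(j)}$, some factors $\Pi^{(l)}$, and either $e^\Phi$ or a coefficient of $\tilde L$. Take a smaller fixed disc about $\zeta_0$ on which $\re e^\zeta\le c/4$. There Cauchy's estimates give $\log|\Pi^{k+1}\tilde h|\le-cH/2$. But the integral of $\big|\log|\Pi^{k+1}\tilde h|\big|$ over $D$ is $o(H)$. This contradiction proves \eqref{goal}.

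\smallskip\noindent\emph{Step 4: conclusion.}
Statement (i) follows from \eqref{goal} and \eqref{pi}. In case (ii), \eqref{goal} gives $k\log T(r,f)\ge(1-o(1))B(r)$. For the upper bound, apply Lemma \ref{gron} along radii with $\sigma=e^{B(r)/k}$. For all large $r$ this gives
\begin{equation}\label{upper}
\log M(r,f)\le(k+2)\,re^{B(r)/k}+\log^+M(r,\beta_0)+O(1).
\end{equation}
In case (ii) we have $T(r,\beta_0)=O(B(r))$, so $\log^+M(r,\beta_0)=O(rB(r)^2)$. Hence $k\log\log M(r,f)\le(1+o(1))B(r)$, and \eqref{asy} follows. A set of finite logarithmic measure does not affect the order of an increasing function, so the last assertion of Theorem \ref{t1} follows too.\qed

\begin{remark}\label{sharp}
If $\varphi$ is a polynomial, then $B(r)\sim\pi T(r,A)$, so the constant in (i) is attained. The example $L(f)=f^{(k)}$, $f=1$, $a=0$, $b=-e^\varphi$ shows that $o$ cannot be replaced by $O$ in the hypothesis of (i). The same is true of \eqref{coef}, since $f=-e^{-z}$ solves $f'+f-1=e^zf$.

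To see that Theorem \ref{t1} needs an exceptional set, let $\varphi(z)=\sum_{n\ge1}(z/n)^{N_n}$ with rapidly increasing integers $N_n$, and put $r_n=n(\frac12\log N_n)^{1/N_n}$. Then $B(r_n)\ge\frac12\log N_n$. For large $N_n$,
$$\int_0^{r_n}\exp\big((t/n)^{N_n}\big)\,dt\le en+(r_n-n)N_n^{1/2}\le en+1.$$
So Lemma \ref{gron} with $\sigma=1$ gives $\log M(r_n,f)\le C_n+O(1)$ for each solution of \eqref{eq1}, where $C_n$ depends only on $k,n,N_1,\dots,N_{n-1}$. If the $N_n$ increase fast enough, then $\log\log M(r_n,f)=o(B(r_n))$.
\end{remark}

\section{Proof of Theorem \ref{t3}}

Let $\varphi$ be nonconstant. The function $\beta=a(1-A)=f^{(k)}-Af$ is entire. We have $\rho_2(f)\le\rho(A)$: this is trivial for transcendental $\varphi$, and for polynomials it follows from Lemma \ref{gron} as in \eqref{upper}. Suppose that $\rho_2(f)<\rho(A)$. Then
\begin{equation}\label{slow}
\log T(r,f)+\log r=o(T(r,A)).
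\end{equation}
Consider the subharmonic function
$$w=\log\max\{1,|f|,\dots,|f^{(k-1)}|\}$$
and its mean $\tau(r)$ over $|z|=r$. The function $\tau$ is convex in $\log r$, and $\tau(r)\ge T(r,f)$.

\smallskip\noindent\emph{Step 1: the size of $\varphi$.}
If $a^{(k)}\equiv a$, then $a$ is entire of order at most $1$ and $A=(f-a)^{(k)}/(f-a)$. The lemma on the logarithmic derivative then contradicts \eqref{slow}. So Theorem \ref{t2}(i) applies with $b=a$. In view of \eqref{slow}, it shows that $T(r,A)=O(T(r,a))$ outside a set of finite logarithmic measure. Since $M(r,\varphi)=O(T(2r,A))$, it follows that $\rho(\varphi)<1/2$ and $\rho_2(\beta)<1/2$. Moreover,
\begin{equation}\label{small}
T(r,A)+T(r,\beta)=o(\tau(r))
\end{equation}
outside a set of finite logarithmic measure.

\smallskip\noindent\emph{Step 2: estimates at regular points.}
Fix $\kappa$ with $\rho_2(f)<\kappa<\rho(A)$, and take $\kappa>1/2$ if $\varphi$ is transcendental. Then $r+r^\kappa=O(T(r,A))$. Put $\lambda(z)=|z|^\kappa/\varphi'(z)$.

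If $\varphi$ is a polynomial, call every $z$ of large modulus \emph{regular}. Otherwise, call $z$ regular if $|\varphi'(z)|\ge|z|^{\kappa+1}$ and all zeros $z_j$ of $\varphi'$ satisfy $|z-z_j|\ge1$. As $z\to\infty$ through regular points,
$$\lambda(z)=o(|z|),\qquad\log|\lambda(z)|=o(|z|^\kappa),\qquad\frac{\varphi'(z+\lambda(z)\zeta)}{\varphi'(z)}\to1\ \text{ uniformly for }|\zeta|\le1.$$
This is clear for polynomials. In the transcendental case $|\lambda(z)|\le1/|z|$. Also, since $\rho(\varphi')<1/2$, we have $\log|\varphi'(z)|\le|z|^{1/2}$ and $\varphi''/\varphi'=\sum_j(\,\cdot-z_j)^{-1}=O(|z|^{1/2})$ in $D(z,1/2)$.

Let $m(z)$ be the maximum of $\max\{1,|\beta|\}$ on the closure of $D(z,|\lambda(z)|)$. We claim that
\begin{equation}\label{pt}
w(z)\le\log m(z)+|z|^\kappa\qquad\text{for large regular $z$ with }|A(z)|\ge1.
\end{equation}
Indeed, let $z_n\to\infty$ be such points, and put $\lambda_n=\lambda(z_n)$. Apply Theorem \ref{t5} in the unit disc with $\psi(\zeta)=\zeta$, $\zeta_0=0$, $s=1/2$, $s'=1/4$, $H_n=|z_n|^\kappa$, $c_n=\varphi(z_n)$, and
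$$F_n=\frac{f(z_n+\lambda_n\zeta)}{m(z_n)},\qquad\beta_n=\frac{\lambda_n^k\,\beta(z_n+\lambda_n\zeta)}{m(z_n)},\qquad\Phi_n=\varphi(z_n+\lambda_n\zeta)+k\log\lambda_n.$$
The growth hypothesis on $F_n$ holds because $\rho_2(f)<\kappa$. The theorem and Cauchy's estimates give $w(z_n)\le\log m(z_n)+o(H_n)$, which proves \eqref{pt}.

Now let $\gamma$ be a path from $z$ to $z'$, of length at most $10r$, consisting of regular points with modulus in $[r/2,3r/2]$. Then
\begin{equation}\label{path}
w(z')\le w(z)+\sup_\gamma\log m+O(T(r,A)),
\end{equation}
and the term $w(z)$ can be omitted if $|A|\ge1$ somewhere on $\gamma$. To see this, use \eqref{pt} at the last point of $\gamma$ where $|A|\ge1$, if there is one. On the remaining part of $\gamma$ we have $|A|\le1$, and we use Lemma \ref{gron} with $\sigma=1$.

Every large circle $|z|=r$ contains a point with $|A|\ge1$. If the circle is regular, that is, consists of regular points, we therefore obtain
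\begin{equation}\label{circle}
\tau(r)\le\log^+M(2r,\beta)+O(T(r,A))\le3T(4r,\beta)+O(T(r,A)).
\end{equation}
If $\varphi$ is a polynomial, \eqref{circle} gives $\rho_2(f)\le\rho_2(\beta)<1/2$, and from now on we take $\kappa<1/2$ in this case. Then $\lambda(z)=o(|z|^{1/2})$ at regular points in both cases.

\smallskip\noindent\emph{Step 3: regular circles.}
We show that there are $\Lambda>1$ and a set $\mathcal R$ of positive lower logarithmic density with the following property. If $r\in\mathcal R$, then the circle $|z|=r$ is regular; and if also $|z_0|=r$ and $r^{1/2}\le\delta\le r/(2\Lambda)$, then some circle $|z-z_0|=t$ with $\delta\le t\le\Lambda\delta$ is regular.

Only transcendental $\varphi$ needs a proof. Put $u(r)=\log M(r,\varphi')$, so that $u(r)/\log r\to\infty$. By Lemma \ref{barry}, there is $c>0$ such that $\log|\varphi'|\ge cu(r)$ on $|z|=r$ for a set of $r$ of positive lower logarithmic density. Since
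$$\int_{r_0}^X\log\frac{u(2r)}{u(r)}\,\frac{dr}r\le\log2\cdot\log u(2X)=O(\log X),$$
this density remains positive if we also require $u(2r)\le Cu(r)$ with a large constant $C$. Discard the small $r$, and the $r$ within distance $1$ of some $|z_j|$; these form a set of finite logarithmic measure. Let $\mathcal R$ be the remaining set. The circles $|z|=r\in\mathcal R$ are regular.

Apply Lemma \ref{beur} to $\varphi'(z_0+\cdot)$ with $r_1=\delta$, $r_2=\Lambda\delta$ and $m=(2r)^{\kappa+1}$. It gives $\int_Idt/t\le2\log(2C/(cc_0))$. Choose $\Lambda>1$ so that $\log\Lambda$ exceeds this bound by at least $1$. Then $(\delta,\Lambda\delta)\setminus I$ has measure at least $\delta\ge r^{1/2}$. The function $\varphi'$ has $o(r^{1/2})$ zeros in $|z|\le2r$, and each of them excludes an interval of values of $t$ of length $2$. So a regular circle remains.

\smallskip\noindent\emph{Step 4: the contradiction.}
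Let $r\in\mathcal R$, $r^{1/2}\le\delta\le r/(2\Lambda)$ and $z_0=re^{i\theta}$, and take a regular circle $|z-z_0|=t$ from Step 3. Each of its points can be reached from $z_0$ by moving along $|z|=r$ and then along this circle. By the maximum principle, \eqref{path} and the mean value inequality,
\begin{align*}
w((r+\delta)e^{i\theta})&\le w(z_0)+\sup_{D(z_0,2\Lambda\delta)}\log^+|\beta|+O(T(r,A))\\
&\le w(z_0)+\frac1{\pi(2\Lambda\delta)^2}\iint_{D(z_0,4\Lambda\delta)}\log^+|\beta|+O(T(r,A)).
\end{align*}
Averaging over $\theta$ gives
\begin{equation}\label{incr}
\tau(r+\delta)\le\tau(r)+4T(r+4\Lambda\delta,\beta)+O(T(r,A)).
\end{equation}

The function $v(r)=\log(1+T(r,\beta))$ is $o(r^{1/2})$. Hence
$$\int_X^{2X}\big(v(r+6\Lambda X^{1/2})-v(r)\big)\,dr\le6\Lambda X^{1/2}v(3X)=o(X).$$
It follows that $T(r+4\Lambda r^{1/2},\beta)\le2T(r,\beta)+1$ outside a set of logarithmic density zero. Put $\ell=\tau(r)/(r\tau'(r))$, and fix $\varepsilon>0$ with $24\varepsilon$ less than the lower logarithmic density of $\mathcal R$. By \eqref{small} and Lemma \ref{convex}, applied in the variable $\log r$, there is a sequence $r\to\infty$ in $\mathcal R$ along which
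\begin{equation}\label{good}
T(r,A)+T(r+4\Lambda r^{1/2},\beta)+T(re^{\varepsilon\ell},\beta)=o(\tau(r)).
\end{equation}

If $\varepsilon\ell\ge2$ infinitely often, then \eqref{good} contradicts \eqref{circle}. Otherwise, for large $r$ in the sequence, take
$$\delta=\max\{r^{1/2},\ \varepsilon\ell r/(4\Lambda)\}\le r/(2\Lambda).$$
By \eqref{incr} and \eqref{good}, $\tau(r+\delta)\le(1+o(1))\tau(r)$. But convexity in $\log r$ gives
$$\tau(r+\delta)-\tau(r)\ge\frac{\tau(r)}\ell\log\Big(1+\frac\delta r\Big)\ge\frac{\varepsilon}{8\Lambda}\,\tau(r).$$
This contradiction shows that $\rho_2(f)=\rho(A)$.\qed

\section{Proof of Theorem \ref{t4}}

\noindent\emph{Step 1: the coefficient.}
Let $\xi(z)=2z^\mu$, with the principal branch. For $\re t>0$, let $h(t)$ be the value of $k\xi+k\log\xi'$ at $z=t^2$, that is,
$$h(t)=2kt^{2\mu}+2k(\mu-1)\log t+k\log(2\mu).$$
Take an even smooth function $\phi$, supported in $(-1,1)$ and equal to $1$ near $0$, and put $\mathcal K(t)=\frac1{2\pi}\int\phi(x)e^{ixt}dx$. Then $\mathcal K$ is even and entire, and $|\mathcal K(t)|\le C_Ne^{|\im t|}(1+|t|)^{-N}$ for every $N$. Moreover,
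$$\int_{\mathbb R}\mathcal K(t-x)\,dx=1,\qquad\int_{\mathbb R}(x-t)^j\mathcal K(t-x)\,dx=0\quad(j\ge1).$$
These identities hold for real $t$ by Fourier inversion, and hence for all complex $t$. The function
$$\Psi(t)=\int_{\mathbb R}h(|x|)\mathcal K(t-x)\,dx$$
is even and entire, with $|\Psi(t)|\le C(1+|t|)^{2\mu}e^{|\im t|}$. So $\varphi(z)=\Psi(\sqrt z)$ is entire, and
\begin{equation}\label{Bup}
B(r)\le\exp\big((1+o(1))\sqrt r\big).
\end{equation}

Let $\re t\to+\infty$ with $\im t$ bounded, and let $h_N$ be the Taylor polynomial of $h$ at $t$ of degree $N-1$. Then
$$\Psi(t)-h(t)=\int_{\mathbb R}\big(h(|x|)-h_N(x)\big)\mathcal K(t-x)\,dx.$$
For $|x-t|\le|t|/2$ we have $h(x)-h_N(x)=O(|t|^{2\mu-N}|x-t|^N)$. The remaining $x$ contribute $O(|t|^{-N})$, by the decay of $\mathcal K$. Taking $N>2\mu$, we get $\Psi-h\to0$, and then also $\Psi'-h'\to0$. In particular $\varphi$ is not constant.

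We identify the half-strip $\re\xi\ge x_0-d$, $0\le\im\xi\le(4k+2)\pi$ with its image under $z=(\xi/2)^{1/\mu}$. Since $\mu\ge1/2$, the function $\im\sqrt z$ is bounded there. So with $q=e^{\varphi/k}$ and $V=e^\xi$ we have
$$q=(1+o(1))\frac{dV}{dz},\qquad\frac{\varphi'}q\to0\qquad\text{as }\re\xi\to\infty.$$
Fix $x_0$ large. By Lemma \ref{diag}, for every solution of $u^{(k)}=Au$ the functions \eqref{ydef} satisfy \eqref{model} in the half-strip with $m=0$. Also $|q|\ge1$ there.

\smallskip\noindent\emph{Step 2: decaying solutions.}
For $0\le j\le k$, let $\gamma_j$ be the ray $\xi=x+(4j+1)\pi i$, $x\ge x_0$. On it $V=-e^x$. Given $X>x_0$, take the solution with $y=(1,0,\dots,0)$ at $x=X$. Lemma \ref{cone}(a) with $\lambda=1$ shows that
$$\|y(x)\|\le\|y(x_0)\|\exp\big(-(e^x-e^{x_0})/2\big)\qquad(x_0\le x\le X).$$
Normalize by $\|y(x_0)\|=1$, and let $X\to\infty$ along a suitable sequence. We obtain a solution $u_j\not\equiv0$ of $u^{(k)}=Au$ with $u_j=O(\exp(-e^x/2))$ on $\gamma_j$.

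These $k+1$ solutions satisfy a nontrivial relation $\sum_jc_ju_j=0$. Put $v_j=\sum_{l<j}c_lu_l$. Then $v_0=v_{k+1}=0$, and $v_1,\dots,v_k$ do not all vanish identically.

\smallskip\noindent\emph{Step 3: gluing.}
For $1\le j\le k$, let $S_j$ be the part of $\re\xi>x_0$ between $\gamma_{j-1}$ and $\gamma_j$, and let $\Gamma=\bigcup_j\partial S_j$. Define $G=v_j$ in $S_j$, and $G=0$ in the rest of $\mathbb C\setminus\Gamma$. The jump of $G$ across $\gamma_j$ is $\pm c_ju_j$, so the jump is integrable over $\Gamma$. Its Cauchy integral $g_0$ satisfies
$$|g_0^{(l)}(z)|\le C\dist(z,\Gamma)^{-l-1}\qquad(0\le l\le k).$$
By the Sokhotski--Plemelj formula, $g=G-g_0$ continues holomorphically across $\Gamma$, except at finitely many corners. There it has at most logarithmic growth, so $g$ is entire.

Put $b=g^{(k)}-Ag$. Off $\Gamma$ we have $b=Ag_0-g_0^{(k)}$. Far out, $\Gamma$ consists of finitely many graphs of bounded slope. Hence the integrals of $\log^+(1/\dist(\cdot,\Gamma))$ over discs of radius $1$ are bounded. The mean value inequality now gives
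\begin{equation}\label{bg}
\log^+M(r,b)\le B(r+1)+O(1),\qquad\log^+M(r,g)\le\sup_{|z|\le r+1}\log^+|G|+O(1).
\end{equation}
Apply Lemma \ref{gron} along horizontal segments in the $\xi$-plane, with $\sigma$ the maximum of $|q|$ on the segment. It gives $\log^+|v_j|\le\exp((1+o(1))\re\xi)$ in $S_j$. So $\log\log M(r,g)\le(2+o(1))r^\mu$.

For the reverse inequality, take $j$ with $v_j\not\equiv0$, and apply Lemma \ref{cone}(b) with $\xi_0=x_0+(4j-1)\pi i$. For every large $x$ we obtain a point with $\re\xi=x$ and $|\im\xi-(4j-1)\pi|\le\pi$, at which $\max_{l<k}|v_j^{(l)}|\ge c\exp(e^x/4)$. At this point $2|z|^\mu\sim x$ and $\dist(z,\Gamma)\ge c|z|^{1-\mu}$, so the derivatives of $g_0$ are negligible. Cauchy's estimates give $\log\log M(r,g)\ge(2-o(1))r^\mu$. By \eqref{MT} with $R=r+1$,
\begin{equation}\label{Tg}
\log T(r,g)\sim2r^\mu.
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
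Let $a$ be an entire solution of $a^{(k)}=a-b$, and put $f=g+a$. Then
$$f^{(k)}-a=g^{(k)}-b=e^\varphi g=e^\varphi(f-a).$$
So $f$ and $f^{(k)}$ share $a$ CM, and the quotient $e^\varphi$ is not constant. By Lemma \ref{gron}, \eqref{bg} and \eqref{Bup},
$$T(r,a)\le\log^+M(r,b)+O(r)\le\exp\big((1+o(1))\sqrt r\big).$$
Together with \eqref{Tg}, this gives $T(r,a)=o(T(r,f))$, $\rho_2(f)=\mu$ and $\rho_2(a)\le1/2$. Since $\mu$ is not an integer, Theorem \ref{t3} excludes $\rho_2(a)<1/2$.\qed

\end{document}
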